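\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ro}{\mathsf{ro}^+}
\newcommand{\pw}{\pi w}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}\xspace}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}\xspace}
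\newcommand{\gch}{\ensuremath{\mathsf{GCH}}\xspace}
\newcommand{\axiom}{\ensuremath{\mathord{\bigtriangledown}}\xspace}
\newcommand{\chang}{\ensuremath{(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)}\xspace}
\newcommand{\EM}{\textup{\small EMPTY}\xspace}
\newcommand{\NE}{\textup{\small NONEMPTY}\xspace}

\begin{document}

\title[$\mathsf{GCH}$ and Telg\'arsky's conjecture]{$\mathsf{GCH}$ refutes Telg\'arsky's conjecture for regular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Telg\'arsky conjectured that in the Banach-Mazur game, for every $k$, remembering $k+1$ of the opponent's moves is sometimes strictly better than remembering $k$. For regular spaces this is known to fail under $\mathsf{GCH}+\square$, by way of the following principle:
\begin{itemize}
\item[$\bigtriangledown$:] If $\mathbb P$ is a separative $\kappa$-cc poset, then there is a dense $\mathbb D \subseteq \mathbb P$ such that each condition extends fewer than $\kappa$ members of $\mathbb D$.
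\end{itemize}
Granted the consistency of large cardinals, this principle does not follow from $\mathsf{GCH}$. We show that $\mathsf{GCH}$ nevertheless refutes the conjecture for regular spaces: every winning strategy for the second player can be replaced by a winning $3$-tactic. This comes from a theorem of $\mathsf{ZFC}$, which says that a regular space with a winning strategy and no winning $3$-tactic has an open subspace $U$ whose Souslin number and $\pi$-weight satisfy $S(U) < \pi w(U) \leq 2^{<S(U)}$.

We also prove in $\mathsf{ZFC}$ that $\bigtriangledown$ holds with ``at most $2^{<\kappa}$'' in place of ``fewer than $\kappa$.'' Lastly, one Cohen real forces $\bigtriangledown$ for the measure algebra of every weight, which answers a question of Brian, Dow, and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

Telg\'arsky's conjecture is about how much memory is needed to win the Banach-Mazur game. In the game $\BM(X)$ on a nonempty space $X$, the players \EM and \NE take turns choosing nonempty open sets $U_0 \supseteq V_0 \supseteq U_1 \supseteq V_1 \supseteq \dots$, and \NE, who chooses the $V_n$, wins if these sets have a common point. A \emph{$k$-tactic} is a strategy that consults only the last $k$ moves of the opponent (or all of them, if fewer than $k$ have been made). Debs \cite{Debs} found a space on which \NE has a winning $2$-tactic and no winning $1$-tactic. Telg\'arsky \cite[p.~236]{Telgarsky} conjectured that winning $(k+1)$-tactics can likewise be separated from winning $k$-tactics for every $k$.

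Brian, Dow, Milovich, and Yengulalp \cite{BDMY} showed that under $\gch+\square$ the conjecture is false for regular spaces, since on these spaces every winning strategy for \NE then yields a winning $2$-tactic. They derived this, using a coding theorem of Galvin, from the following consequence of $\gch+\square$:
\begin{itemize}
\item[\axiom:] If $\PP$ is a separative $\kappa$-cc poset, then there is a dense $\DD \sub \PP$ such that each condition extends fewer than $\kappa$ members of $\DD$.
\end{itemize}
Brian, Dow, and Shelah \cite{BDS} then showed that this route cannot be taken from \gch alone: \axiom is refuted by the Chang conjecture \chang, which is consistent with \gch relative to large cardinals. Galvin's theorem has since been extended by Soyarslan and \"Onal \cite{SO1,SO2}.

These results leave open whether the failure of the conjecture itself requires anything beyond \gch. We show that it does not. Call a space \emph{quasi-regular} if each nonempty open set contains the closure of a nonempty open set. Every regular space is quasi-regular. We write $\pw(U)$ for the least size of a $\pi$-base of $U$, and $S(U)$ for the least $\kappa$ such that $U$ has no family of $\kappa$ pairwise disjoint nonempty open sets.

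\begin{maintheorem}
Suppose that $X$ is quasi-regular and that \NE has a winning strategy in $\BM(X)$. Then she has a winning $3$-tactic, unless some nonempty open $U \sub X$ satisfies
$$\aleph_1 \leq S(U) < \pw(U) \leq 2^{<S(U)}.$$
In particular, \gch implies that she has a winning $3$-tactic, and so \gch implies that Telg\'arsky's conjecture fails for quasi-regular spaces.
\end{maintheorem}

The first assertion is a theorem of \zfc. It says that spaces whose $\pi$-weight is everywhere large, which are the ones that called for $\square$ in \cite{BDMY}, never need more than three moves of memory.

Section~\ref{sec:weak} contains the combinatorial part of the proof. Along the way we show in \zfc that \axiom becomes true when ``fewer than $\kappa$'' is relaxed to ``at most $2^{<\kappa}$.'' So under \gch, \axiom can fail by only one cardinal. In Section~\ref{sec:three} we give a new coding argument and deduce the Main Theorem.

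In Section~\ref{sec:two} we ask whether $3$ can be lowered to $2$ under \gch. We show that it can, except possibly when the $\pi$-weight of some open set is the successor of a singular cardinal, and that the examples of \cite{BDS} are not exceptions. We do not settle the remaining case.

Section~\ref{sec:measure} answers a question raised in \cite[Section 4]{BDS}, namely whether \chang implies that \axiom fails for the measure algebra of weight $\aleph_\w$. Provided this Chang conjecture is consistent, it does not.

\section{A weak form of \axiom holds in \zfc}\label{sec:weak}

The proof of \axiom in \cite{BDMY} uses a well ordering of the poset that is supplied by a Davies tree, and $\square$ serves to build such trees past singular cardinals. Here we use a greedy recursion instead. It needs no hypotheses, and it gives useful information no matter where it stops.

Posets are nonempty, and $q \leq p$ means that $q$ extends $p$. A poset is \emph{separative} if whenever $q \not\leq p$, some extension of $q$ is incompatible with $p$. For $p \in \PP$ and $A \sub \PP$, let
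$$\PP \rest p = \set{q \in \PP}{q \leq p} \qquad \text{and} \qquad A[p] = \set{a \in A}{p \leq a}.$$
Let $\pi(\PP)$ be the least size of a dense subset of $\PP$, and let $S(\PP)$ be the least $\kappa$ such that $\PP$ has the $\kappa$-cc. As in \cite{BDMY}, $\axiom(\PP)$ says that some dense $\DD \sub \PP$ has $\card{\DD[p]} < S(\PP)$ for all $p \in \PP$.

Call $\PP$ \emph{uniform} if $S(\PP \rest p) = S(\PP)$ and $\pi(\PP \rest p) = \pi(\PP)$ for all $p \in \PP$. Neither $S(\PP \rest p)$ nor $\pi(\PP \rest p)$ can increase when $p$ is extended. So in any poset, the conditions $p$ for which $\PP \rest p$ is uniform are dense.

Suppose $\PP$ is uniform and separative. If $S(\PP) = 2$, then $\PP$ has only one element. Otherwise every condition has two incompatible extensions, so there is an infinite antichain. Then $S(\PP)$ is uncountable, and it is regular by a theorem of Erd\H{o}s and Tarski \cite{ET}.

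\begin{definition}
A \emph{$\kappa$-sparse family of size $\nu$} in $\PP$ is a sequence $\seq{O_i}{i < \nu}$ of open dense subsets of $\PP$ such that each condition belongs to $O_i$ for fewer than $\kappa$ values of $i$. (Here \emph{open} means closed under extension.)
\end{definition}

The name is borrowed from the sparse families of countable sets in \cite{KMS}. The next lemma is the source of all the results in this section. Informally, it says that a sparse family can be enlarged until it generates a set that is somewhere dense.

\begin{lemma}\label{lem:greedy}
Let $\kappa$ be an infinite cardinal, and let $\PP$ be a separative $\kappa$-cc poset. There are a cardinal $\nu$, a condition $p$, and a dense subset $\DD$ of $\PP \rest p$ such that
\begin{enumerate}
\item $\PP$ has a $\kappa$-sparse family of size $\nu$,
\item $\card{\DD} \leq (\nu+\kappa)^{<\kappa}$, and
\item for every $q \in \PP$ there is a cardinal $\theta < \kappa$ with $\card{\DD[q]} \leq 2^\theta$.
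\end{enumerate}
\end{lemma}
\begin{proof}
Say that a set $Y \sub \PP$ \emph{entails} a condition $q$ if the members of $Y$ have a common extension, and all of their common extensions extend $q$.

We choose maximal antichains $A_\alpha$ of $\PP$ by recursion. At stage $\alpha$, let
$$\textstyle E_\alpha = \set{q \in \PP}{\text{no subset of } \bigcup_{\beta<\alpha}A_\beta \text{ entails } q}.$$
If $E_\alpha$ is dense, let $A_\alpha$ be a maximal antichain of $\PP$ contained in $E_\alpha$. Otherwise stop. Since $\{a\}$ entails $a$, the $A_\alpha$ are pairwise disjoint. They are also nonempty, so the recursion stops at some stage $\delta$. Let $A = \bigcup_{\alpha<\delta}A_\alpha$ and $\nu = \card{\delta}$.

\begin{claim}
$\card{A[q]} < \kappa$ for every $q \in \PP$.
\end{claim}
\begin{proof}[Proof of claim]
We use the chain condition as in \cite[Lemma 3.2]{BDMY}. Suppose $\card{A[q]} \geq \kappa$. Each antichain $A_\alpha$ has at most one member in $A[q]$. So there are an increasing sequence $\seq{\alpha_\xi}{\xi<\kappa}$ and conditions $a_\xi \in A_{\alpha_\xi}$ with $q \leq a_\xi$ for all $\xi$.

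Fix $\xi < \kappa$. The members of $Y_\xi = \set{a_\eta}{\eta<\xi}$ have the common extension $q$, but $Y_\xi$ does not entail $a_\xi$, because $a_\xi \in E_{\alpha_\xi}$. Hence they have a common extension $r_\xi$ with $r_\xi \not\leq a_\xi$. By separativity, we may take $r_\xi$ to be incompatible with $a_\xi$.

If $\eta < \xi$, then $r_\xi \leq a_\eta$ while $r_\eta$ is incompatible with $a_\eta$. So the $r_\xi$ form an antichain of size $\kappa$, a contradiction.
\end{proof}

For $\alpha < \delta$, let $O_\alpha$ be the set of conditions that extend a member of $A_\alpha$. These sets are open and dense, and by the claim they form a $\kappa$-sparse family. This gives $(1)$.

Since $E_\delta$ is not dense, there is a condition $p$ such that every $q \leq p$ is entailed by a subset of $A$. For each $Y \sub A$ that entails $p$, choose a common extension $d_Y$ of the members of $Y$. Let $\DD$ be the set of these $d_Y$, and note that $\DD \sub \PP \rest p$. If $q \leq p$ and $Y \sub A$ entails $q$, then $Y$ entails $p$ and $d_Y \leq q$. Thus $\DD$ is dense in $\PP \rest p$.

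If $q \leq d_Y$, then $Y \sub A[q]$. Therefore $\card{\DD[q]} \leq 2^{\card{A[q]}}$, and $(3)$ follows from the claim. Taking $q = d_Y$, we also see that $\card{Y} < \kappa$ whenever $d_Y$ is defined. Each $A_\alpha$ has size $<\!\kappa$, so $\card{A} \leq \nu+\kappa$, and $(2)$ follows.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $\kappa$ be an infinite cardinal, and let $\PP$ be a separative $\kappa$-cc poset. There is a dense $\DD \sub \PP$ such that for every $q \in \PP$, $\card{\DD[q]} \leq 2^\theta$ for some $\theta < \kappa$. In particular, each condition extends at most $2^{<\kappa}$ members of $\DD$.
\end{theorem}
\begin{proof}
For every $r \in \PP$, the poset $\PP \rest r$ is separative and has the $\kappa$-cc. By Lemma~\ref{lem:greedy}, then, there are densely many $p \in \PP$ for which $\PP \rest p$ has a dense subset $\DD_p$ satisfying the required bound at every $q \leq p$. Let $M$ be a maximal antichain of such conditions, and let $\DD = \bigcup_{p \in M}\DD_p$. This set is dense. A condition $q$ extends at most one $p \in M$. If it extends $p$ then $\DD[q] = \DD_p[q]$, and if it extends none then $\DD[q]$ is empty.
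\end{proof}

In the terminology of \cite{BDMY}, the $\pi$-Noetherian type of $\PP$ is at most $(2^{<\kappa})^+$. The bound can be attained: under \ch and \chang, it is attained by the ccc poset constructed in \cite[Section 3]{BDS}.

The other use of Lemma~\ref{lem:greedy} is that in a poset of large density, the recursion cannot stop early.

\begin{lemma}\label{lem:large}
Let $\PP$ be a uniform separative poset with $S(\PP) = \kappa \geq \aleph_1$ and $\pi(\PP) > 2^{<\kappa}$. Then $\PP$ has a $\kappa$-sparse family of some size $\nu$ such that $\nu > 2^{<\kappa}$ and $\nu^{<\kappa} \geq \pi(\PP)$.
\end{lemma}
\begin{proof}
Take $\nu$, $p$, and $\DD$ as in Lemma~\ref{lem:greedy}. By uniformity,
$$2^{<\kappa} \,<\, \pi(\PP) \,=\, \pi(\PP \rest p) \,\leq\, \card{\DD} \,\leq\, (\nu+\kappa)^{<\kappa}.$$
Now $\kappa \leq 2^{<\kappa}$. Also $(2^{<\kappa})^{<\kappa} = 2^{<\kappa}$, since by the regularity of $\kappa$, any collection of fewer than $\kappa$ bounded subsets of $\kappa$ has a common bound. So the displayed inequality implies $\nu > 2^{<\kappa}$. Then $\nu + \kappa = \nu$, and hence $\nu^{<\kappa} \geq \pi(\PP)$.
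\end{proof}

Theorem~\ref{thm:weak} and Lemma~\ref{lem:large} will handle the spaces of large $\pi$-weight. We end the section by locating the possible failures of \axiom under \gch. The first case of the next lemma is the argument of \cite[Remark 2.9]{BDMY}.

\begin{lemma}\label{lem:easy}
Let $\kappa$ be an infinite cardinal and let $\PP$ be a poset. Suppose that $\pi(\PP) \leq \kappa$, or that $\PP$ has a $\kappa$-sparse family of size $\geq\!\pi(\PP)$. Then there is a dense $\DD \sub \PP$ with $\card{\DD[q]} < \kappa$ for all $q \in \PP$.
\end{lemma}
\begin{proof}
Let $\seq{p_\alpha}{\alpha<\pi(\PP)}$ enumerate a dense set without repetitions.

In the first case, let $\DD = \set{p_\alpha}{p_\beta \not\leq p_\alpha \text{ for all } \beta<\alpha}$. Given $q$, let $\alpha$ be least with $p_\alpha \leq q$. Then $p_\alpha \in \DD$, so $\DD$ is dense. Also $\DD[q] \sub \set{p_\beta}{\beta \leq \alpha}$, which has size $<\!\kappa$.

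In the second case, let $\seq{O_\alpha}{\alpha<\pi(\PP)}$ be $\kappa$-sparse, and choose $d_\alpha \in O_\alpha$ with $d_\alpha \leq p_\alpha$. The $d_\alpha$ form a dense set, and $q \leq d_\alpha$ implies $q \in O_\alpha$.
\end{proof}

\begin{theorem}\label{thm:where}
Assume \gch. If $\PP$ is a uniform separative poset and $\axiom(\PP)$ fails, then $S(\PP) = \theta^+$ and $\pi(\PP) = \nu^+$ for some infinite cardinals $\theta,\nu$ with $\cf(\nu) \leq \theta < \nu$.
\end{theorem}
\begin{proof}
As \axiom holds for the one-element poset, $\kappa = S(\PP)$ is uncountable. If $\kappa$ were a limit cardinal, then \gch and Theorem~\ref{thm:weak} would give $\axiom(\PP)$. So $\kappa = \theta^+$ for some infinite $\theta$.

By Lemma~\ref{lem:easy}, $\pi(\PP) > \kappa = 2^{<\kappa}$. By Lemma~\ref{lem:large}, $\PP$ has a $\kappa$-sparse family of some size $\nu > \kappa$ with $\nu^\theta \geq \pi(\PP)$. By Lemma~\ref{lem:easy} again, $\nu < \pi(\PP)$. Under \gch, $\nu < \pi(\PP) \leq \nu^\theta$ is possible only if $\cf(\nu) \leq \theta$ and $\pi(\PP) = \nu^+$.
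\end{proof}

\section{\gch implies that three moves suffice}\label{sec:three}

A $\pi$-base $\PP$ of a space $X$ is a poset under inclusion. Its dense subsets are again $\pi$-bases, and two of its members are compatible if and only if they intersect. For $W \in \PP$, the poset $\PP \rest W$ is a $\pi$-base of $W$, and
$$S(\PP \rest W) = S(W) \qquad \text{and} \qquad \pi(\PP \rest W) = \pw(W).$$
The poset $\ro(X)$ of nonempty regular open subsets of $X$ is always separative. If $X$ is quasi-regular, then $\ro(X)$ is a $\pi$-base. This is our only use of quasi-regularity.

We regard a strategy for \NE as a function of the moves of \EM. A winning strategy in $\BM(X)$ restricts to one in $\BM(W)$ for every nonempty open $W \sub X$. In the other direction, tactics can be pieced together.

\begin{lemma}\label{lem:local}
Suppose that the open sets $W \sub X$ for which \NE has a winning $k$-tactic in $\BM(W)$ form a $\pi$-base of $X$. Then she has a winning $k$-tactic in $\BM(X)$.
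\end{lemma}
\begin{proof}
Let $\mathcal W$ be a maximal pairwise disjoint family of such sets, and fix a winning $k$-tactic $\tau_W$ for each $W \in \mathcal W$. For each nonempty open $U$, choose $W(U) \in \mathcal W$ meeting $U$, and let $U' = U \cap W(U)$. When the visible moves of \EM are $U_m,\dots,U_n$, let \NE play $\tau_{W(U_n)}(U_m',\dots,U_n')$ if this is defined, and $U_n$ otherwise.

Consider a play in which she does so, and let $W = W(U_0)$. Then $V_0 \sub W$, so $W(U_n) = W$ and $U_n' = U_n$ for all $n \geq 1$. Thus $U_0',V_0,U_1,V_1,\dots$ is a play of $\BM(W)$ according to $\tau_W$, and she wins.
\end{proof}

The following theorem is due to Galvin. It is stated in \cite{BJS}, and a proof appears in \cite[Theorem 2.4]{BDMY}.

\begin{theorem}[Galvin]\label{thm:galvin}
Suppose $X$ has a $\pi$-base $\DD$ such that each nonempty open $U$ is contained in fewer than $S(U)$ members of $\DD$. If \NE has a winning strategy in $\BM(X)$, then she has a winning $2$-tactic.
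\end{theorem}

In Galvin's argument, \NE assigns disjoint open subsets of the current move to the histories that could have led to it, and then plays inside the set assigned to the true history. When there are too many histories, she runs out of disjoint sets.

Our remedy is to record the history in a sparse family, which may be far larger than any disjoint family. Such a record is ambiguous, because \EM can add false records of his own. But he can add only a few. Once he has moved, there are enough disjoint open sets for \NE to indicate which record is the true one. This costs one extra move of memory.

\begin{theorem}\label{thm:coding}
Let $\PP$ be a $\pi$-base of a space $X$, and let $\kappa$ and $\nu$ be infinite cardinals. Suppose that
\begin{enumerate}
\item $S(B) \geq \kappa$ for every $B \in \PP$,
\item $\PP$ has a $\kappa$-sparse family of size $\nu$, and
\item there is a dense $\DD \sub \PP$ with $\card{\DD[B]} \leq \nu$ for every $B \in \PP$.
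\end{enumerate}
If \NE has a winning strategy in $\BM(X)$, then she has a winning $3$-tactic.
\end{theorem}
\begin{proof}
Let $\sigma$ be a winning strategy, and let $\seq{O_i}{i<\nu}$ be a $\kappa$-sparse family in $\PP$. For $B \in \DD$, let $K(B) = \set{i<\nu}{B \in O_i}$. Before play begins, fix the following objects.
\begin{itemize}
\item[$\circ$] For each nonempty open $U$, a set $U^* \in \DD$ with $U^* \sub U$.
\item[$\circ$] For each nonempty open $U$ and each $i<\nu$, a set $M(U,i) \in O_i$ with $M(U,i) \sub U$.
\item[$\circ$] For each $B \in \DD$, an injection $c_B : \DD[B]^{<\w} \to \nu$. This exists by $(3)$.
\item[$\circ$] For each $B \in \DD$, pairwise disjoint nonempty open sets $C(B,i) \sub B$, one for each $i \in K(B)$. These exist because $\card{K(B)} < \kappa \leq S(B)$.
\end{itemize}

We first describe a strategy $\tau$ that uses full information. Suppose \EM has played $U_0,\dots,U_n$. Let
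$$h_n = \langle U_0^*,\dots,U_n^* \rangle \qquad \text{and} \qquad i_n = c_{U_n^*}(h_n),$$
and let
$$W_n = \begin{cases} M\big(U_0^*,\,i_0\big) & \text{if } n = 0, \\[1mm] M\big(C(U_n^*,i_{n-1}),\,i_n\big) & \text{if } n \geq 1. \end{cases}$$
The strategy $\tau$ replies with $V_n = \sigma(W_0,\dots,W_n)$.

\begin{claim}
$\tau$ is well defined, and it is a winning strategy.
\end{claim}
\begin{proof}[Proof of claim]
We show by induction on $n$ that $i_n$ and $W_n$ are defined, that $W_0,\dots,W_n$ are legal moves for \EM against $\sigma$, and that
$$V_n \sub W_n \sub U_n^* \sub U_n \qquad \text{and} \qquad W_n \in O_{i_n}.$$
This is clear for $n = 0$. If $n \geq 1$, then
$$U_n^* \sub U_n \sub V_{n-1} \sub W_{n-1} \sub U_{n-1}^*.$$
So $h_n$ is a decreasing sequence in $\DD$. It therefore belongs to $\DD[U_n^*]^{<\w}$, and $i_n$ is defined. Next, $W_{n-1} \in O_{i_{n-1}}$ and $O_{i_{n-1}}$ is open, so $U_n^* \in O_{i_{n-1}}$. This means that $i_{n-1} \in K(U_n^*)$, and so $W_n$ is defined. By its definition, $W_n \in O_{i_n}$ and $W_n \sub U_n^* \sub V_{n-1}$. Hence $W_n$ is a legal move against $\sigma$, and $V_n \sub W_n$.

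It follows that $W_0,V_0,W_1,V_1,\dots$ is a play according to $\sigma$. Therefore $\bigcap_{n \in \w}V_n \neq \emptyset$.
\end{proof}

\begin{claim}
There is a function $\varsigma$ such that $V_n = \varsigma(U_{n-2},U_{n-1},U_n)$ in every play according to $\tau$ and for every $n \geq 2$.
\end{claim}
\begin{proof}[Proof of claim]
For $n \geq 2$ we have
$$U_n \sub V_{n-1} \sub W_{n-1} \sub C(U_{n-1}^*,i_{n-2}).$$
The sets $C(U_{n-1}^*,i)$ are pairwise disjoint, so $i_{n-2}$ is the unique $i \in K(U_{n-1}^*)$ with $U_n \sub C(U_{n-1}^*,i)$. Thus $U_{n-1}$ and $U_n$ determine $i_{n-2}$.

The sequence $h_{n-2}$ is the preimage of $i_{n-2}$ under the injection $c_{U_{n-2}^*}$, so it is determined by $i_{n-2}$ and $U_{n-2}$. Appending $U_{n-1}^*$ and $U_n^*$ gives $h_n$. Finally, $h_n$ determines $i_0,\dots,i_n$, hence $W_0,\dots,W_n$, and hence $V_n$. None of these steps requires knowing $n$ in advance.
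\end{proof}

In rounds $0$ and $1$, a $3$-tactic sees all the moves of \EM. Let \NE use $\tau$ in these rounds and $\varsigma$ afterwards. This is a $3$-tactic, and every play that follows it also follows $\tau$. So it is winning.
\end{proof}

No separation axioms were used in Theorem~\ref{thm:coding}. Quasi-regularity enters now, so that we can apply the results of Section~\ref{sec:weak}.

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-regular space in which no nonempty open set $U$ satisfies $\aleph_1 \leq S(U) < \pw(U) \leq 2^{<S(U)}$. If \NE has a winning strategy in $\BM(X)$, then she has a winning $3$-tactic.
\end{theorem}
\begin{proof}
The sets $W \in \ro(X)$ for which $\ro(X) \rest W$ is uniform form a $\pi$-base of $X$. Fix such a $W$. By Lemma~\ref{lem:local}, it is enough to find a winning $3$-tactic in $\BM(W)$. Let $\PP = \ro(X) \rest W$ and $\kappa = S(W)$. Then $\PP$ is a uniform separative $\pi$-base of $W$, and $S(U) = \kappa$ for every nonempty open $U \sub W$.

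Suppose first that $\axiom(\PP)$ holds, with witness $\DD$. Each nonempty open $U \sub W$ contains a member of $\PP$, so it is contained in fewer than $\kappa = S(U)$ members of $\DD$. Theorem~\ref{thm:galvin} gives a winning $2$-tactic in $\BM(W)$, and this is in particular a $3$-tactic.

Now suppose that $\axiom(\PP)$ fails. Then $\PP$ has more than one element, so $\kappa \geq \aleph_1$. By Lemma~\ref{lem:easy}, $\pw(W) = \pi(\PP) > \kappa$. Our hypothesis on $X$ then implies $\pi(\PP) > 2^{<\kappa}$. By Lemma~\ref{lem:large}, $\PP$ has a $\kappa$-sparse family of some size $\nu > 2^{<\kappa}$. By Theorem~\ref{thm:weak}, there is a dense $\DD \sub \PP$ with $\card{\DD[B]} \leq 2^{<\kappa} < \nu$ for every $B \in \PP$. So Theorem~\ref{thm:coding} gives a winning $3$-tactic in $\BM(W)$.
\end{proof}

Under \gch we have $2^{<\kappa} = \kappa$ for every infinite $\kappa$, and under \ch we have $2^{<\aleph_1} = \aleph_1$. This gives the next two corollaries and completes the proof of the Main Theorem.

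\begin{corollary}\label{cor:gch}
Assume \gch. On every quasi-regular space, \NE has a winning strategy if and only if she has a winning $3$-tactic. Hence no quasi-regular space witnesses Telg\'arsky's conjecture for any $k \geq 3$.
\end{corollary}

\begin{corollary}
Assume \ch. On every quasi-regular ccc space, \NE has a winning strategy if and only if she has a winning $3$-tactic.
\end{corollary}

\section{Two moves suffice in most cases}\label{sec:two}

The theorem of \cite{BDMY} produces $2$-tactics, while Corollary~\ref{cor:gch} produces $3$-tactics. In this section we narrow down the spaces on which the difference could matter.

\begin{theorem}\label{thm:two}
Assume \gch. Suppose that $X$ is quasi-regular and that \NE has a winning strategy in $\BM(X)$ but no winning $2$-tactic. Then some nonempty open $W \sub X$ has $S(W) = \theta^+$ and $\pw(W) = \nu^+$, where $\theta$ and $\nu$ are infinite and $\cf(\nu) \leq \theta < \nu$.
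\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, there is some $W \in \ro(X)$ such that $\PP = \ro(X) \rest W$ is uniform and \NE has no winning $2$-tactic in $\BM(W)$. As in the proof of Theorem~\ref{thm:main}, it follows from Galvin's theorem that $\axiom(\PP)$ fails. Now apply Theorem~\ref{thm:where}.
\end{proof}

Both failures of \axiom exhibited in \cite{BDS} have this form, with $\theta = \aleph_0$ and $\nu = \aleph_\w$. We show next that $2$-tactics exist in those cases too. The reason is that when a record has only finitely many readings, \NE need not find out which is true, since she can answer all of them in one move. This idea is due to Soyarslan and \"Onal \cite{SO2}. The following lemma is a version of their theorem suited to our setting, and we include its proof.

\begin{lemma}\label{lem:finite}
Let $\PP$ be a $\pi$-base of a space $X$, and let $\nu$ be an infinite cardinal. Suppose that $\PP$ has an $\aleph_0$-sparse family of size $\nu$, and a dense subset $\DD$ with $\card{\DD[B]} \leq \nu$ for all $B \in \PP$. If \NE has a winning strategy in $\BM(X)$, then she has a winning $2$-tactic.
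\end{lemma}
\begin{proof}
Fix a winning strategy $\sigma$ and an $\aleph_0$-sparse family $\seq{O_i}{i<\nu}$. For each nonempty open $U$, fix $U^* \in \DD$ with $U^* \sub U$.

For $B \in \DD$, call $\langle B_0,\dots,B_{m-1} \rangle \in \DD^{<\w}$ a \emph{position above} $B$ if $B_0,\dots,B_{m-1},B$ are legal moves for \EM against $\sigma$. The empty sequence $\langle\rangle$ is a position above every $B$. Let $\mathcal F(B)$ be the collection of finite sets of positions above $B$. These positions belong to $\DD[B]^{<\w}$, so we may fix an injection $c_B : \mathcal F(B) \to \nu$.

For each $B \in \DD$ and each $F = \{h_1,\dots,h_l\} \in \mathcal F(B)$, make the following choices. Choose $V^0 \in O_{c_B(F)}$ with $V^0 \sub B$. For $j = 1,\dots,l$ in turn, choose $B^j \in \DD$ with $B^j \sub V^{j-1}$, and let $V^j = \sigma(h_j{}^\frown B^j)$. Define
$$V(B,F) = V^l \qquad \text{and} \qquad N(B,F) = \set{h_j{}^\frown B^j}{1 \leq j \leq l}.$$
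If $B' \in \DD$ and $B' \sub V(B,F)$, then $B' \in O_{c_B(F)}$ and $N(B,F) \in \mathcal F(B')$.

In round $n$, let \NE play $V_n = V(U_n^*,F_n)$, where $F_0 = \{\langle\rangle\}$ and
$$F_{n+1} = \bigcup \set{N(U_n^*,F)}{F \in \mathcal F(U_n^*) \text{ and } U_{n+1}^* \sub V(U_n^*,F)}.$$
Only finitely many $F$ occur in this union, because $U_{n+1}^*$ belongs to only finitely many $O_i$. So $F_{n+1} \in \mathcal F(U_{n+1}^*)$. Since $F_{n+1}$ depends only on $U_n$ and $U_{n+1}$, we have defined a $2$-tactic.

In a play according to this tactic, $U_{n+1}^* \sub V(U_n^*,F_n)$, and so $N(U_n^*,F_n) \sub F_{n+1}$. Thus every $h \in F_n$ has an extension $h^\frown B \in F_{n+1}$ with $B \sub U_n$. Starting from $\langle\rangle$, we obtain an infinite sequence $B_0,B_1,\dots$ of legal moves against $\sigma$ with $B_n \sub U_n$ for all $n$. Hence $\bigcap_{n \in \w}U_n \supseteq \bigcap_{n \in \w}B_n \neq \emptyset$.
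\end{proof}

\begin{corollary}\label{cor:finite}
Let $X$ be a quasi-regular ccc space such that $\ro(X)$ has an $\aleph_0$-sparse family of size $2^{\aleph_0}$. If \NE has a winning strategy in $\BM(X)$, then she has a winning $2$-tactic.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:weak}, with $\kappa = \aleph_1$, provides the set $\DD$ needed to apply Lemma~\ref{lem:finite} with $\nu = 2^{\aleph_0}$.
\end{proof}

In the measure algebra of $2^{\w_\w}$, a nonzero element decides only finitely many coordinates of the generic point. Likewise, a condition in the poset of \cite[Section 3]{BDS} decides the first value of only finitely many of the $\aleph_\w$ generic reals. In each case, the nonzero elements of the completion that decide the $\alpha^{\mathrm{th}}$ of these values form an open dense set, and these sets form an $\aleph_0$-sparse family of size $\aleph_\w$. So under \ch, Corollary~\ref{cor:finite} applies to every quasi-regular space whose regular open algebra is one of these two algebras.

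\begin{question}
Does \gch imply that on every quasi-regular space, a winning strategy for \NE can be replaced by a winning $2$-tactic?
\end{question}

\begin{question}
Does Corollary~\ref{cor:gch} extend to all Hausdorff spaces?
\end{question}

\section{Chang's conjecture does not refute \axiom for measure algebras}\label{sec:measure}

For an infinite cardinal $\lambda$, let $M_\lambda$ be the measure algebra of $2^\lambda$ with its usual product measure $\mu$. We write $\axiom(M_\lambda)$ for $\axiom(M_\lambda \setminus \{\mathbf 0\})$. This poset has Souslin number $\aleph_1$. It has size at most $\lambda^{\aleph_0}$, because each of its members is represented by a Borel set that depends on countably many coordinates.

In \cite[Section 4]{BDS}, a model of \gch and \chang is extended, by iterating amoeba forcings, to one where these statements still hold and $\axiom(M_{\aleph_\w})$ fails. The authors ask whether the failure already follows from \chang. We show that it does not, by using a Cohen real to build a sparse family of the largest possible size. Composing ground-model objects with a Cohen real is a familiar device. For its effect on the null ideal, see Cicho\'n and Pawlikowski \cite{CP}.

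\begin{theorem}\label{thm:cohen}
Let $c \in \w^\w$ be a Cohen real over $V$. In $V[c]$, $\axiom(M_\lambda)$ holds for every infinite cardinal $\lambda$.
\end{theorem}
\begin{proof}
Work in $V[c]$, and let $F$ be the set of functions $\w \to \lambda$ that belong to $V$. Cohen forcing is countable, so it preserves cardinals and the value of $\lambda^{\aleph_0}$. Hence $\card{F} = \lambda^{\aleph_0} \geq \card{M_\lambda}$. By Lemma~\ref{lem:easy}, it suffices to find an $\aleph_1$-sparse family indexed by $F$.

Choose pairwise disjoint sets $J_{n,t} \sub \lambda$ with $\card{J_{n,t}} = n$, for $n \geq 1$ and $t \in \lambda^{<\w}$. Let $a_{n,t} \in M_\lambda$ be the event that some coordinate in $J_{n,t}$ equals $1$. These events are independent, and $\mu(a_{n,t}) = 1-2^{-n}$. For $f \in F$ and $l \in \w$, define
$$b_{f,l} = \bigwedge_{n>l} a_{n,\,f \restriction c(n)} \qquad \text{and} \qquad O_f = \set{b \neq \mathbf 0}{b \leq b_{f,l} \text{ for some } l}.$$
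Each $O_f$ is open. Since $\mu(b_{f,l}) \geq 1-2^{-l}$, every nonzero element of $M_\lambda$ meets $b_{f,l}$ for some $l$. So each $O_f$ is dense.

\begin{claim}
No element of $M_\lambda$ belongs to $O_f$ for uncountably many $f \in F$.
\end{claim}
\begin{proof}[Proof of claim]
Otherwise there are $b \neq \mathbf 0$, $l \in \w$, and an uncountable $Y \sub F$ such that $b \leq b_{f,l}$ for all $f \in Y$. Let $\dot Y$ be a name for $Y$. Then $Y$ is the union, over the countably many conditions $s$ in the generic filter, of the ground-model sets $\{f \in F \colon s \Vdash f \in \dot Y\}$. So $Y$ has an infinite subset $Z \in V$.

For each $n$, let $g(n)$ be the least $m$ such that $\set{f \rest m}{f \in Z}$ has at least $n2^n$ members. Such an $m$ exists because $Z$ is infinite, and every larger $m$ has the same property. As $g \in V$ and $c$ is a Cohen real over $V$, there are infinitely many $n > l$ with $c(n) \geq g(n)$. For each such $n$, the element $b$ lies below $a_{n,t}$ for at least $n2^n$ different $t$. By independence,
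$$\mu(b) \,\leq\, (1-2^{-n})^{n2^n} \,\leq\, e^{-n}.$$
Hence $\mu(b) = 0$, a contradiction.
\end{proof}

Thus $\seq{O_f}{f \in F}$ is $\aleph_1$-sparse, as required.
\end{proof}

\begin{corollary}
If \chang is consistent, then it is consistent with $\axiom(M_{\aleph_\w})$. The same holds for $\gch+\chang$.
\end{corollary}
\begin{proof}
Add one Cohen real and apply Theorem~\ref{thm:cohen}. This forcing preserves \gch, and every ccc forcing preserves \chang \cite[Lemma 13]{EH}.
\end{proof}

\end{document}
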